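\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}\def\RR{{\mathbb R}}\def\ZZ{{\mathbb Z}}
\def\D{{\mathcal D}}\def\E{{\mathcal E}}\def\F{{\mathcal F}}\def\H{{\mathcal H}}
\def\K{{\mathcal K}}\def\N{{\mathcal N}}\def\O{{\mathcal O}}\def\R{{\mathcal R}}
\def\V{{\mathcal V}}
\def\bX{{\overline X}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\id}{{\rm id}}

\begin{document}
\title[Entropy of auto-equivalences of orbifolds]
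{Entropy of auto-equivalences: orbifolds of arbitrary dimension and the case of Geigle--Lenzing projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kikuta--Shiraishi--Takahashi proved that the entropy of a derived auto-equivalence of an orbifold projective line is the logarithm of its numerical spectral radius.
We prove this equality for a class of orbifolds of arbitrary dimension, which contains all orbifold curves and all varieties whose canonical or anti-canonical bundle is ample relative to the Albanese morphism.

We also determine exactly when the equality holds in two families: Geigle--Lenzing projective spaces, and orbifold surfaces with abelian stabilizers and ample (anti-)canonical bundle.
\end{abstract}
\maketitle

\section{Introduction}
The entropy $h(F)$ of an endo-functor $F$, due to Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK}, measures how fast a generator grows under iteration of $F$.
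For smooth proper categories, Kikuta--Shiraishi--Takahashi \cite{KST} proved that $h(F)\ge\log\rho(\N(F))$, where $\rho(\N(F))$ is the spectral radius on the numerical Grothendieck group.
We say that an orbifold $X$ has the {\it Gromov--Yomdin property} if
\[
h(F)=\log\rho(\N(F))\quad\text{for every auto-equivalence $F$ of }\D^b(X).
\]
The second main theorem of \cite{KST} is that orbifold projective lines have this property.

The property is also known for curves \cite{Kik}, varieties with ample (anti-)canonical bundle \cite{KT}, abelian surfaces \cite{Yos} and bielliptic surfaces \cite{Y1}.
Recently it was proved for all abelian varieties \cite{Fan2,Y2} and for varieties with finite Albanese morphism \cite{Y2}.
Counterexamples are given in \cite{Fan1,Mat,Ouc}.

Our first result contains all the positive cases just listed. Consider the following conditions on an orbifold $X$ with canonical bundle $\omega$.
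\begin{itemize}
\item[(A)] The stabilizer of each point acts faithfully on the fiber of $\omega$.
\item[(B)] If a curve is contracted by the Albanese morphism, then $\omega$ is not torsion on its normalization.
\end{itemize}

\begin{thm*}[Theorem~\ref{main1}]
If $X$ satisfies {\rm(A)} and {\rm(B)}, or if its canonical cover is an abelian variety, then $X$ has the Gromov--Yomdin property.
\end{thm*}

For orbifold projective lines, the two alternatives are the cases of non-zero and zero orbifold Euler characteristic in \cite{KST}.
For varieties (A) is vacuous, and (B) holds whenever $\omega$ or $\omega^{-1}$ is ample relative to the Albanese morphism.
Thus the theorem applies, for instance, to projective bundles over varieties with finite Albanese morphism, and to blow-ups of such varieties along smooth centers.
The proof needs no description of the group of auto-equivalences.
We construct a fibration preserved by this group and estimate the growth on its base and its fibers separately.

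Condition (A) is automatic in dimension one. Our second result shows that it is the correct condition for the higher dimensional analogues of orbifold projective lines introduced in \cite{HIMO}.

\begin{thm*}[Theorem~\ref{main2}, Corollary~\ref{GL}]
A root stack along a simple normal crossing divisor which satisfies {\rm(B)} has the Gromov--Yomdin property if and only if it satisfies {\rm(A)}.
A Geigle--Lenzing projective space has the property if and only if it has dimension one or its weights are pairwise coprime.
\end{thm*}

One might expect (A) to be necessary for every orbifold. This is false: the stack $\PP(1,1,4)$ is a counterexample, by our third result.

\begin{thm*}[Theorem~\ref{main3}]
Let $X$ be an orbifold surface with abelian stabilizers, such that $\omega$ or $\omega^{-1}$ is ample.
It has the Gromov--Yomdin property if and only if, for every stabilizer $\Gamma\subset{\rm GL}_2(\CC)$, either $\Gamma\cap{\rm SL}_2=\{1\}$, or $\Gamma\cap{\rm SL}_2=\{\pm1\}$ and $\sqrt{-1}\cdot\id\in\Gamma$.
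\end{thm*}

Hypotheses related to (A) and (B) occur in reconstruction theorems for stacks \cite{IO,Kaw}. The ideas we borrow are credited where they are used.
We do not obtain a criterion for all orbifolds. Even under (B), the problem of finding the exact condition on general stabilizers is left open here.

\section{Preliminaries}
\subsection{Notations and terminologies}
The base field is $\CC$, and functors between derived categories are derived.
An {\it orbifold} is a connected smooth proper Deligne--Mumford stack $X$ with trivial generic stabilizer and projective coarse moduli space $c:X\to\bX$.
Put $n:=\dim X$, and fix a common multiple $e$ of the orders of the stabilizers.
We identify line bundles on $\bX$ with their pull-backs. In particular $\omega^e$ is a line bundle on $\bX$.
Supports, curves, ampleness and the Albanese morphism refer to $\bX$, and (B) is a condition on $\omega^e$.

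For a point $x$, let $\O_x$ be the skyscraper sheaf given by the regular representation of the stabilizer.
A {\it simple sheaf} is a simple object of ${\rm Coh}(X)$, that is, an irreducible representation placed at a point.
If $E\in\D^b(X)$ has finite support, $\ell(E)$ denotes the total length of its cohomology sheaves $\H^i(E)$.

Fix a very ample line bundle $H$ on $\bX$ and a vector bundle $\E$ on $X$ whose fibers contain all irreducible representations of the stabilizers.
Every coherent sheaf is a quotient of a sum of bundles $\E\otimes H^a$, and
\[
G_s:=\bigoplus_{a=s}^{s+n}\E\otimes H^a
\]
and its dual are split-generators for all $s$ (cf. \cite[Theorem~4.2]{Kaw}, \cite[Theorem~4]{Orl}).
Put $G:=G_0$. Under (A) we always take $\E=\bigoplus_{j=0}^{e-1}\omega^j$.

Every auto-equivalence is given by an invertible Fourier--Mukai kernel \cite{Kaw,Pen}.
We choose such a kernel, and isomorphisms between functors are meant as isomorphisms of kernels.
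An invertible kernel commutes with $\omega\otimes-$, and its transpose is invertible.
For a perfect complex on $T\times X$ with $T$ smooth, the locus in $T$ where the derived fiber is a sheaf is open, and over this locus the complex is a flat family of sheaves (cf. \cite[Lemma~4.3]{Bri}).

The letter $C$ denotes positive constants, which may change from line to line.

\subsection{Complexity and entropy}
We say that an object is {\it built from} $E_1,\dots,E_D$ if it is a direct summand of an iterated extension of shifts of these $D$ objects. Set
\[
\delta'_t(E,E'):=\sum_i\dim\Hom(E,E'[i])\exp(-it),\qquad \delta':=\delta'_0.
\]
In each variable, $\delta'$ is subadditive on triangles and additive on direct sums.
Hence $\delta'(G,FG')$ changes by a bounded factor, independent of the functor $F$, when the split-generators $G,G'$ are changed.
The category $\D^b(X)$ is smooth and proper \cite{BLS}, so the entropy is given by \cite{DHKK}
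\[
h_t(F)=\lim_{m\to\infty}\frac1m\log\delta'_t(G,F^mG),\qquad h:=h_0,
\]
and \cite[Theorem~2.13]{KST} states that
\begin{equation}\label{lower}
h(F)\ge\log\rho(\N(F)).
\end{equation}
We fix a norm on $\N(X)_\RR$, where $\N(X)$ is the numerical Grothendieck group.
An auto-equivalence preserves the Euler form, so $\rho(\N(F^{-1}))=\rho(\N(F))\ge1$.

\begin{lem}\label{relative}
Let $\pi:X\to\PP^k$ be a flat morphism, and put
\[
d(E):=\max_{y\in\PP^k}\delta'(G,E\otimes\pi^*\O_y).
\]
There is $C$ such that every $E\ne0$ with cohomology in an interval of length $w$ is built from at most $C(w+1)^2d(E)$ objects of the form $G\otimes\pi^*\O(a)$, $a\in\ZZ$.
\end{lem}
\begin{proof}
First let $V\in\D^b(\PP^k)$ have cohomology in degrees $[t-w',t]$ and derived fibers of total dimension at most $d'$.
For $a\gg0$, the sheaf $\H^t(V)(a)$ is generated by $r_1:=d'+k$ general sections, and these lift to a morphism $\O(-a)^{r_1}[-t]\to V$.
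Its cone has cohomology in degrees $\le t-1$.
The derived fibers of the cone have dimension at most $r_1+d'$ in degree $t-1$, and agree with those of $V$ in lower degrees.
We may therefore repeat the construction, using $i(d'+k)$ line bundles at the $i$-th step.
After $N=w'+k+2$ steps, the morphism from $V$ to the last cone vanishes, since $\Ext^{>k}=0$ for sheaves on $\PP^k$.
Thus $V$ is built from at most $N^2(d'+k)$ line bundles.

Next, resolve $\Delta_*\O_X$ on $X\times_{\PP^k}X$ by restrictions of external products $\V_i\boxtimes\V'_i$ of vector bundles.
Since $\Ext^{>2n}=0$ for sheaves on $X\times X$, the object $\Delta_*\O_X$ is a direct summand in $\D^b(X\times X)$ of a finite truncation of this resolution.
By flat base change, $E$ is built from a fixed number of objects $\V'_i\otimes\pi^*V_i$, where $V_i:=\pi_*(\V_i\otimes E)$.
The first paragraph applies to $V_i$ with $w'=w+n$ and $d'\le Cd(E)$.
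Each $\V'_i$ is built from a fixed number of copies of $G$, and $d(E)\ge1$. The claim follows.
\end{proof}

\begin{lem}\label{ample}
Suppose that $\omega$ or $\omega^{-1}$ is ample. For each auto-equivalence $F$,
\[
h(F)\le\limsup_{m\to\infty}\frac1m\log\max_{S}\ell(F^{-m}S),
\]
where $S$ runs over the simple sheaves.
\end{lem}
\begin{proof}
Take $H$ to be a power of $\omega^{\pm e}$, so that $F$ commutes with $H\otimes-$.
Then $F^{-m}S\otimes H\cong F^{-m}S$, so $F^{-m}S$ has finite support.
Let $\pi:X\to\PP^n$ be given by $n+1$ general sections of $H$.
By Lemma~\ref{relative}, $F^mG$ is built from $D\le Cm^2d(F^mG)$ objects $G\otimes H^a$, say with $|a|\le N$.
Hence $F^{ml}G$ is built from $D^l$ such objects with $|a|\le Nl$.
As $\delta'(G,G\otimes H^a)$ grows polynomially in $|a|$, we get $mh(F)\le\log D$.

The sheaves $G\otimes\pi^*\O_y$ have bounded length, and $(\pi^*\O_y)^\vee\cong\pi^*\O_y[-n]$. Therefore
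\[
d(F^mG)\le C\max_S\delta'(S,F^mG)=C\max_S\delta'(F^{-m}S,G)\le C\max_S\ell(F^{-m}S).\qedhere
\]
\end{proof}

\begin{lem}\label{point}
Suppose that the stabilizer of $x$ acts faithfully on the fiber of $\omega$.
Let $E\neq0$ be supported at $x$, with $E\otimes\omega\cong E$ and $\Ext^{<0}(E,E)=0$. Then $E$ is a shift of a sheaf.
\end{lem}
\begin{proof}
Let $a\le b$ be the extreme degrees of $E$.
The simple sheaves at $x$ form one orbit under $\omega\otimes-$.
So each of them is both a quotient of $\H^b(E)$ and a subsheaf of $\H^a(E)$.
Thus $\Hom(E,E[a-b])=\Hom(\H^b(E),\H^a(E))\ne0$, and $a=b$.
\end{proof}

\section{Orbifolds of arbitrary dimension}
If $\omega$ has finite order $r$, the {\it canonical cover} of $X$ is the associated \'etale $\mu_r$-cover.

\begin{thm}\label{main1}
Suppose that $X$ satisfies {\rm(A)} and {\rm(B)}, or that its canonical cover is an abelian variety.
For each auto-equivalence $F$ of $\D^b(X)$, there is $\tau\in\RR$ such that
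\[
h_t(F)=\log\rho(\N(F))+\tau t\qquad(t\in\RR).
\]
If moreover $\omega$ or $\omega^{-1}$ is ample, then $h(F)=0$.
\end{thm}

We assume (A) and (B) until the end of Section~\ref{sec-AB}.

\subsection{An invariant fibration}
Put $P:=\Pic^0(\bX)$, the dual of the Albanese variety.
For $E\in\D^b(X)$, the sheaf $\overline E:=\bigoplus_ic_*(\E\otimes\H^i(E))$ on $\bX$ has the same support as $E$.

\begin{lem}\label{det}
If $\overline E\otimes L\cong\overline E$ for a line bundle $L$, then $L$ is torsion on the normalization of each curve in $\Supp E$.
If this isomorphism holds for all $L$ in an abelian subvariety $Q\subset P$, then the morphism $\bX\to P^\vee\to Q^\vee$ is locally constant on $\Supp E$.
\end{lem}
\begin{proof}
The pull-back of $\overline E$ to the normalization of such a curve has some rank $r>0$. Taking determinants, we see that $L^r$ is trivial there.
So $Q$ maps to the $r$-torsion of the Jacobian, hence to zero. This means that the curve is contracted in $Q^\vee$.
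\end{proof}

Let $a\in\Aut(\bX)$, $\lambda\in P$ and $\psi:=a_*(\lambda\otimes-)$.
We say that an auto-equivalence $\Psi$ {\it covers} $(a,\lambda)$ if it preserves ${\rm Coh}(X)$ and satisfies $c_*\Psi\cong\psi c_*$ and $\Psi c^*\cong c^*\psi$.
The next lemma is an orbifold version of a result of Rouquier \cite{Rou}.

\begin{lem}\label{rouquier}
For an auto-equivalence $F$ and $\eta\in P$, the functor $\Psi^F_\eta:=F(\eta\otimes-)F^{-1}$ covers a pair $(a^F_\eta,\lambda^F_\eta)$ depending algebraically on $\eta$.
The automorphisms $a^F_\eta$ define an action of $P$ on $\bX$.
\end{lem}
\begin{proof}
The kernels of the $\Psi^F_\eta$ form a perfect complex $\K$ on $P\times X\times X$, with fiber $\Delta_*\O_X$ at $\eta=0$.
For $\eta$ in a Zariski neighborhood of $0$, the kernel is a sheaf, flat and quasi-finite over both factors.
For these $\eta$, the functor $\Psi^F_\eta$ and its transpose preserve ${\rm Coh}(X)$.
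The neighborhood generates $P$ under addition, so this holds for all $\eta$.

Thus $\Psi^F_\eta$ permutes the simple sheaves. It commutes with $\omega$, so by (A) it sends each $\O_x$ to some $\O_{x'}$.
Hence $(1\times1\times c)_*\K$ is a flat family over $P\times X$ of sheaves of length one on $\bX$.
Such a family is a line bundle on the graph of a morphism $P\times X\to\bX$.
The morphism descends to $P\times\bX$. So does the line bundle, because it is trivial on $\{0\}\times X$ and characters of finite groups do not deform.
This gives $(a^F_\eta,\lambda^F_\eta)$ and the isomorphism $c_*\Psi^F_\eta\cong\psi c_*$.
The transposed family gives $\Psi^F_\eta c^*\cong c^*\psi'$, and $\psi'\cong c_*\Psi^F_\eta c^*\cong\psi$.
The last claim follows from $\Psi^F_\eta\Psi^F_{\eta'}\cong\Psi^F_{\eta+\eta'}$.
\end{proof}

Let $A_F\subset\Aut^0(\bX)$ be the image of $\eta\mapsto a^F_\eta$.
Abelian subvarieties of a connected algebraic group are central, so the $A_F$ for all $F$ generate an abelian variety $A$.
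The $\Psi^F_\eta$ for all $F$ and $\eta$ generate a normal subgroup $\R$ of the group of invertible kernels.
Each element of $\R$ covers a pair in $A\times P$, and every element of $A$ occurs.

By the Nishi--Matsumura theorem for normal projective varieties \cite[Theorem~2]{Brn}, there are a finite subgroup $\Lambda\subset A$ and an $A$-equivariant morphism $\bX\to A/\Lambda$.
Let $Y$ be the quotient by $\Lambda$ of its fiber over $0$. It is a normal projective variety, and we obtain a morphism
\[
\varphi:X\longrightarrow Y
\]
whose fibers are, as sets, the $A$-orbits. All of them have dimension $\dim A$.

\begin{lem}\label{support}
The support of $F(\O_x)$ is one $A_F$-orbit.
\end{lem}
\begin{proof}
Let $S$ be a simple sheaf at $x$ and $E:=F(S)$. By (A), $Z:=\Supp E$ is the support of $F(\O_x)$.
It is connected because $\End(E)=\CC$, and $A_F$-invariant because $\Psi^F_\eta E\cong E$.
Since $E\otimes\omega^e\cong E$, Lemma~\ref{det} and (B) show that the Albanese morphism is finite on $Z$.

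Let $P_0$ be the identity component of the kernel of $P\to A_F$. Then $\lambda^F:P_0\to P$ is a homomorphism.
If $\eta$ is in its kernel, then $\Psi^F_\eta G\cong G$, that is, $F^{-1}G\otimes\eta\cong F^{-1}G$.
The generator $F^{-1}G$ has full support, so this kernel is finite by Lemma~\ref{det}.
Hence $Q:=\lambda^F(P_0)$ has codimension $\dim A_F$ in $P$.

For $\eta\in P_0$, the isomorphism $\Psi^F_\eta E\cong E$ gives $\overline E\otimes\lambda^F_\eta\cong\overline E$.
By Lemma~\ref{det}, the Albanese image of $Z$ lies in a fiber of $P^\vee\to Q^\vee$.
So $\dim Z\le\dim A_F$. Thus $Z$ is a connected finite union of closed $A_F$-orbits.
\end{proof}

The first part of the next proof adapts an argument of Fu--Li--Zhao \cite{FLZ} on the stability of skyscraper sheaves.

\begin{prop}\label{kernel}
Up to a shift, the kernel $K$ of an auto-equivalence $F$ is a sheaf, flat over both factors.
There is $f\in\Aut(Y)$ such that $K$ is supported over the graph of $f$, and
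\begin{equation}\label{linear}
F(E\otimes\varphi^*M)\cong F(E)\otimes\varphi^*f_*M\qquad(E\in\D^b(X),\ M\in\Pic(Y)).
\end{equation}
\end{prop}
\begin{proof}
Let $a\le b$ be the extreme degrees of $F(\O_x)$, and put $E_i:=F^{-1}\H^i(F\O_x)$.
The functors $\Psi^F_\eta$ and $\omega\otimes-$ fix $F(\O_x)$ and commute with $\H^i$.
So $E_i$ is invariant under tensoring with $\omega$ and with $P$. By Lemma~\ref{det} and (B), it has finite support.

The truncation morphisms $E_a[-a]\to\O_x$ and $\O_x\to E_b[-b]$ are non-zero on each non-zero direct summand of $E_a$ and $E_b$, as one sees by applying $F$.
Hence $E_a\oplus E_b$ is supported at $x$. It has no negative self-extensions, since its image under $F$ is a sheaf.
By Lemma~\ref{point}, it is concentrated in one degree $m$.
The two non-zero morphisms now give $m+a\ge0$ and $m+b\le0$. Therefore $a=b$.
By openness, $a$ is independent of $x$. So $K$ is, up to a shift, a sheaf flat over the first factor. The same applies to its transpose.

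By Lemma~\ref{support}, $F(\O_x)$ is supported in one fiber of $\varphi$.
Since $\R$ is normal and acts transitively on each fiber, this fiber depends only on $\varphi(x)$.
So the image of $\Supp K$ in $Y\times Y$ is the graph of a map $f$, which is a morphism as $Y$ is normal.
Its inverse is obtained from $F^{-1}$.

For a local function $s$ on $Y$, let $\theta$ be the multiplication by $p_2^*\varphi^*s-p_1^*\varphi^*f^*s$ on $K$. It is nilpotent.
For general $x$ we have $\End(F\O_x)=\CC$, so $\theta$ vanishes on the fiber $F(\O_x)$.
By generic flatness of $K/\theta K$, the sheaf $\theta K$ vanishes over a dense open subset of $X$. Since $K$ is flat, $\theta=0$.
So $K$ lies scheme-theoretically over the graph of $f$, which gives \eqref{linear}.
\end{proof}

\subsection{Growth on the fibers}
Put $k:=\dim Y$ and fix a very ample line bundle $H_Y$ on $Y$. General sections give a finite morphism $Y\to\PP^k$.
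The composition $\pi:X\to\PP^k$ has equidimensional fibers, hence is flat. Define $d(E)$ as in Lemma~\ref{relative}.
Let $u$ be the endomorphism of $\N(X)$ given by tensoring with $\pi^*\O_y$, which is independent of $y$.

When $X$ is an abelian variety, an estimate of the following kind is due to Fan \cite{Fan2}, who also derives it from the index theorem.

\begin{prop}\label{fiber}
There are $C$ and $N$ such that every auto-equivalence $F$ satisfies
\[
d(FG)\le C\sum_{0\le a,b\le N}\bigl|\chi\bigl(\E^\vee\otimes H^{-b},\,u\,\N(F)[\E\otimes H^a]\bigr)\bigr|.
\]
In particular $d(FG)\le C\|u\,\N(F)\|$.
\end{prop}
\begin{proof}
We may assume that the kernel $K$ is a sheaf. Fix $y$ and put
\[
V:=(c\times c)_*\bigl(K\otimes(\E\boxtimes\E)\otimes p_2^*\pi^*\O_y\bigr).
\]
This is a sheaf on $\bX\times\bX$, by the flatness of $K$ and $\pi$. We have
\begin{equation}\label{hom}
\Hom^*(G_s^\vee,F(G_s)\otimes\pi^*\O_y)=\bigoplus_{s\le a,b\le s+n}H^*\bigl(V\otimes(H^a\boxtimes H^b)\bigr).
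\end{equation}

For $\Psi\in\R$, the functors $\Psi$ and $\Psi':=F\Psi F^{-1}$ determine a point of $A\times A$.
These points form a group $B$. It is generated by images of $P$, so it is an abelian subvariety.
It surjects onto the first factor and contains $\{0\}\times A_F$.
By Lemma~\ref{support} and Proposition~\ref{kernel}, $\Supp V$ is a finite union of $B$-orbits.
The functors $\Psi,\Psi'$ cover pairs in $A\times P$ and commute with $\omega$, and $A$ preserves $\pi$.
Hence $\Psi'^{-1}F\Psi\cong F$ gives, for each $\beta\in B$, an isomorphism
\[
\beta^*V\cong V\otimes\zeta_\beta\quad\text{with }\zeta_\beta\in\Pic^0(\bX\times\bX).
\]

Filter $V$ by the powers of the ideal of its reduced support. Let $V'$ be the part of a graded piece lying on one orbit, and let $W$ be its pull-back under an orbit map $o:B\to\bX\times\bX$.
Then $t_\beta^*W\cong W\otimes o^*\zeta_\beta$ for all $\beta$, so $W$ is a vector bundle, say of rank $r>0$.
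The line bundle $o^*\zeta_\beta$ does not depend on the base point of $o$, by rigidity of homomorphisms of abelian varieties.
Taking determinants, we see that $\sigma:=c_1(W)/r$ is the same for all $V'$.

The bundle $[r]^*W\otimes(\det W)^{-r}$ is translation invariant. So it is an iterated extension of line bundles in $\Pic^0(B)$ \cite[Theorem~4.17]{Muk}.
Suppose that the class
\[
\sigma_{a,b}:=\sigma+c_1(o^*(H^a\boxtimes H^b))
\]
is non-degenerate. By the index theorem \cite[Section~16]{Mum}, the cohomology of $[r]^*(W\otimes o^*(H^a\boxtimes H^b))$ lies in one degree, the index of $\sigma_{a,b}$.
The cohomology of $V'\otimes(H^a\boxtimes H^b)$ is a direct summand of it, and the degree is independent of $V'$.
So the cohomology of $V\otimes(H^a\boxtimes H^b)$ lies in one degree, and its dimension is the term indexed by $(a,b)$ in the statement.

The top self-intersection of $\sigma_{s+a,s+b}$ is a non-zero polynomial in $s$ of degree $\dim B\le2n$.
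Hence there is an integer $s\in[0,2n(n+1)^2]$ for which all classes occurring in \eqref{hom} are non-degenerate.
As $s$ lies in a fixed finite set, replacing $G_s$ and $G_s^\vee$ by $G$ costs a bounded factor.
\end{proof}

\subsection{Proof of Theorem~\ref{main1} under (A) and (B)}\label{sec-AB}
Fix $F$, and let $f$ be as in Proposition~\ref{kernel}.
Take the subalgebra of $H^*(Y,\RR)$ generated by the classes of line bundles, and let $R$ be its quotient by the radical of its intersection pairing.
Let $\rho_Y\ge1$ be the spectral radius of $f_*$ on $R$.

\begin{lem}\label{product}
We have $\rho_Y^m\,\|u\,\N(F^m)\|\le C\|\N(F^m)\|$ for all $m\ge1$.
\end{lem}
\begin{proof}
For a list $\alpha=(M_1,\dots,M_l)$ of very ample line bundles on $Y$, let $\widetilde\alpha$ be the operator $\prod_i(1-\varphi^*M_i^{-1})$ on $\N(X)$.
We also write $\alpha$ for the product $M_1\cdots M_l\in R$.
If $l=k$, the Koszul complex of general sections resolves a set of $M_1\cdots M_k$ smooth points of $Y$.
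All smooth points give the same operator on $\N(X)$, so $\widetilde\alpha=(M_1\cdots M_k/H_Y^k)\,u$.
For lists $\alpha,\beta$ of total length $k$, \eqref{linear} therefore gives
\[
\widetilde\beta\,\N(F^m)\,\widetilde\alpha=\frac{\beta\cdot f_*^m\alpha}{H_Y^k}\,u\,\N(F^m).
\]
Finitely many such lists span $R$, and the pairing on $R$ is non-degenerate. So one of the numbers $|\beta\cdot f_*^m\alpha|$ is at least $\rho_Y^m/C$.
\end{proof}

The next lemma follows Gromov's estimate of the volume of iterated graphs \cite{Gro}.

\begin{lem}\label{base}
Fix $m,N\ge1$ and $\varepsilon>0$. There is $C$ such that, for all $l\ge1$ and all $M=\bigotimes_{j=0}^{l-1}(f_*^{jm}H_Y)^{a_j}$ with $|a_j|\le N$,
\[
\delta'(G,G\otimes\varphi^*M)\le C\,l^k(\rho_Y+\varepsilon)^{ml}.
\]
\end{lem}
\begin{proof}
The left hand side is at most $\dim H^*(Y,\F\otimes M)$, where $\F:=\bigoplus_iR^i\varphi_*(G^\vee\otimes G)$.
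Choose a surjection $(H_Y^{-b})^{\oplus r}\to\F$ with $b\ge0$, and let $\F'$ be its kernel.
By Fujita's vanishing theorem \cite[Theorem~1.4.35]{Laz}, there is $s\ge1$ such that $\F$ and $\F'$ have no higher cohomology after tensoring with $H_Y^s$ and any nef line bundle.

Put $L:=H_Y^s\otimes\bigotimes_{j<l}(f_*^{jm}H_Y)^N$. The Koszul complex of $k+1$ general sections of $L$ is exact, so
\[
\dim H^*(\F\otimes M)\le C\max_{1\le i\le k+1}h^0(\F\otimes M\otimes L^i)\le C\max_{1\le i\le k+1}h^0(M\otimes L^i).
\]
The line bundle $M\otimes L^i$ is very ample, so its $h^0$ is at most its degree plus $k$.
Since $L\otimes M^{-1}$ is nef, this is at most $C\,c_1(L)^k$.

Put $v:=c_1(H_Y)$. Then $c_1(L)^k$ is a sum of $(s+Nl)^k$ products
\[
f_*^{j_1}v\cdots f_*^{j_k}v=f_*^{j_1}\bigl(v\cdot f_*^{j_2-j_1}(v\cdots f_*^{j_k-j_{k-1}}v)\bigr),\qquad 0\le j_1\le\dots\le j_k\le ml.
\]
Taking norms in $R$, we see that each is at most $C(\rho_Y+\varepsilon)^{ml}$.
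\end{proof}

We now prove the theorem. By Proposition~\ref{kernel}, $F^mG$ has cohomology in an interval of length $n$.
By Lemma~\ref{relative} and Proposition~\ref{fiber}, it is built from
\[
D\le C\|u\,\N(F^m)\|
\]
objects $G\otimes\varphi^*H_Y^a$, where $C$ is independent of $m$. Let $N$ bound these $|a|$.
By \eqref{linear} and induction on $l$, the object $F^{ml}G$ is built from $D^l$ objects $G\otimes\varphi^*M$ with $M$ as in Lemma~\ref{base}.
Letting $l\to\infty$ and $\varepsilon\to0$, and then using Lemma~\ref{product}, we obtain
\[
mh(F)\le\log(D\rho_Y^m)\le\log(C\|\N(F)^m\|).
\]
Letting $m\to\infty$ gives $h(F)\le\log\rho(\N(F))$. By \eqref{lower}, equality holds.

The kernel of $F^m$ is a sheaf shifted by some integer $\tau_m$.
For fixed $t$ we thus have $\log\delta'_t(G,F^mG)=\log\delta'(G,F^mG)+\tau_mt+O(1)$.
So $\tau:=\lim\tau_m/m$ exists, and $h_t(F)=h(F)+\tau t$.

Finally, let $\omega$ or $\omega^{-1}$ be ample. By Lemma~\ref{det}, every kernel is then quasi-finite over both factors.
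So every auto-equivalence preserves ${\rm Coh}(X)$ up to a shift, and $\ell(F^{-m}S)=1$ for simple $S$. Lemma~\ref{ample} gives $h(F)=0$.
\qed

\subsection{Proof of Theorem~\ref{main1} for an abelian canonical cover}
Let $p:\widetilde X\to X$ be the canonical cover, of degree $r$. We first lift $F$, as Bridgeland--Maciocia \cite{BM} do for varieties.

Let $w:W\to X\times X$ be the $\mu_r$-cover defined by $\omega\boxtimes\omega^{-1}$.
The kernel $K$ is invariant under tensoring with this line bundle, and $\End(K)=\CC$.
Hence $\End(w^*K)\cong\CC[t]/(t^r-1)$, and $w^*K$ is a sum of $r$ non-zero objects.
As $w_*w^*K\cong K^{\oplus r}$, any one of them, say $K_0$, satisfies $w_*K_0\cong K$.
The pull-backs of $W$ to $\widetilde X\times X$ and to $X\times\widetilde X$ are both $\widetilde X\times\widetilde X$.
By base change, the pull-back of $K_0$ defines a functor $\widetilde F$ with
\[
p_*\widetilde F\cong Fp_*,\qquad\widetilde Fp^*\cong p^*F.
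\]
Lift $F^{-1}$ in the same way. Either composition of the two lifts sends each skyscraper sheaf to a skyscraper sheaf in the same $\mu_r$-orbit.
So its kernel is a line bundle on the graph of a deck transformation. Hence $\widetilde F$ is an equivalence.

The abelian variety $\widetilde X$ satisfies (A) and (B).
The conjugate of an ample twist by the Poincar\'e transform sends points to vector bundles. So the variety $Y$ attached to $\widetilde X$ is a point by Lemma~\ref{support}, and $u=\id$.
Choose $H$ with $p^*H$ very ample. Proposition~\ref{fiber} gives
\begin{align*}
\delta'(G,F^mG)&\le\delta'(p^*G,\widetilde F^mp^*G)\le C\sum_{0\le a,b\le N}|\chi(p^*H^{-b},\widetilde F^mp^*H^a)|\\
&=C\sum_{0\le a,b\le N}|\chi(H^{-b},p_*\O_{\widetilde X}\otimes F^mH^a)|\le C\|\N(F)^m\|.
\end{align*}
With \eqref{lower}, this proves $h(F)=\log\rho(\N(F))$.
The kernel of $\widetilde F^m$ is a shifted sheaf, hence so is that of $F^m$. The formula for $h_t$ follows as before.
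\qed

\section{Root stacks and Geigle--Lenzing projective spaces}
Let $\bX$ be a smooth projective variety, $\sum D_i$ a simple normal crossing divisor with smooth components $D_i$, and $p_i\ge2$ integers.
The associated {\it root stack} is obtained by taking a $p_i$-th root of each $D_i$.
The stabilizer of $x$ is $\prod_{x\in D_i}\mu_{p_i}$, and it acts on $\omega^{-1}$ by the product of the coordinates.
So (A) means that $p_i$ and $p_j$ are coprime whenever $i\ne j$ and $D_i\cap D_j\ne\emptyset$.

\begin{thm}\label{main2}
A root stack which violates {\rm(A)} has auto-equivalences $F$ with $\rho(\N(F))=1$ and $h(F)$ arbitrarily large.
Consequently, a root stack satisfying {\rm(B)} has the Gromov--Yomdin property if and only if it satisfies {\rm(A)}.
\end{thm}

A {\it Geigle--Lenzing projective space} \cite{HIMO} is the root stack of $\PP^n$ along hyperplanes in general position. The $p_i$ are its {\it weights}.

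\begin{cor}\label{GL}
A Geigle--Lenzing projective space has the Gromov--Yomdin property if and only if $n=1$ or the weights are pairwise coprime.
\end{cor}
\begin{proof}
If $n=1$, then either $\deg\omega\ne0$ or the canonical cover is an elliptic curve, so Theorem~\ref{main1} applies.
Let $n\ge2$. Any two hyperplanes meet, so (A) says that the weights are pairwise coprime. By Theorem~\ref{main2} this is necessary.
If it holds, then $\deg\omega=\sum(1-1/p_i)-n-1$ is either $-n-1$ or not an integer. So (B) holds, and Theorem~\ref{main1} applies.
\end{proof}

\subsection{Twists along a stratum of codimension two}\label{sec-twist}
We treat two situations at once.
\begin{itemize}
\item[(R)] $X$ is a root stack with $D_1\cap D_2\ne\emptyset$ and $g:=\gcd(p_1,p_2)\ge2$, and $Z$ is the reduced substack over $D_1\cap D_2$. Put $\Gamma:=\mu_{p_1}\times\mu_{p_2}$.
\item[(S)] $X$ is a surface, and $Z=B\Gamma$ is a point with abelian stabilizer $\Gamma$ such that $g:=|\Gamma\cap{\rm SL}_2|\ge2$.
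\end{itemize}
In both, $i:Z\to X$ is a smooth closed substack whose conormal bundle is a sum $\xi_1\oplus\xi_2$ of line bundles.
The stabilizers of $Z$ contain a central subgroup $\mu_g$, acting on $\xi_1$ and $\xi_2$ with weights $1$ and $-1$.
This gives a decomposition $\D^b(Z)=\bigoplus_{j\in\ZZ/g}\D^b(Z)_j$ by weights. Define $T_j$ by the triangle of kernels corresponding to
\[
T_j(E)\longrightarrow E\longrightarrow i_*(i^*E)_j.
\]
These are relative versions of the twists of Seidel--Thomas \cite{ST}.

\begin{lem}
The functor $T_j$ is an auto-equivalence.
\end{lem}
\begin{proof}
Let $I$ be the restriction of $i_*$ to $\D^b(Z)_j$, with left and right adjoints $I^l$ and $I^r$. Let $J$ be the cone of $\id\to I^rI$.
By \cite[Theorem~1.1]{AL}, the twist of $I$ is an equivalence if $J$ is an equivalence and the canonical map $\gamma:I^r\to I^rII^l\to JI^l$ is an isomorphism.
The functor $T_j$ is the left adjoint of this twist.

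The kernel of $i^!i_*$ has cohomology $\Delta_*\bigwedge^a(\xi_1\oplus\xi_2)^\vee$ in degree $a$.
The term with $a=1$ changes weights, so it does not contribute to $I^rI$.
Thus $J=(\xi_1\xi_2)^{-1}[-2]\otimes-$ is an equivalence.

The kernels of $I^r$ and $JI^l$ are sheaves on $Z\times Z\subset X\times Z$ placed in degree $2$, and composing with $I$ does not change their $\H^2$.
By the triangle identity, the composition of $\gamma I$ with the counit $JI^lI\to J$ is the natural map $I^rI\to J$.
These last two maps are isomorphisms on $\H^2$. Hence so is $\gamma$.
\end{proof}

The operator $i^*i_*$ on $\N(Z)$ is the multiplication by $\kappa:=(1-\xi_1)(1-\xi_2)$.
So $T_j$ acts trivially on $\N(X)/i_*\N(Z)$, and its action on $i_*\N(Z)$ is induced by
\begin{equation}\label{burau}
T_j(v)=v-(\kappa v)_j,\qquad v\in\N(Z).
\end{equation}
For $q,z\in\CC^*$, the same formula defines operators on the $\ZZ/g$-graded vector space
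\[
V_{q,z}:=\CC[\xi_1^{\pm1},\xi_2^{\pm1}]/(\xi_1\xi_2-q,\ \xi_1^g-z).
\]
Put $v_j:=\xi_1^j$. Then $v_0,\dots,v_{g-1}$ is a basis, and $v_{j+g}=zv_j$.

Let $\Omega$ be the set of joint eigenvalues $(q,z)$ of $(\xi_1\xi_2,\xi_1^g)$ on $\N(Z)_\CC$.
It is a finite set of pairs of roots of unity.
Indeed, in (R) the line bundles $\xi_1^{p_1},\xi_2^{p_2}$ come from $\bX$ and so act unipotently, and in (S) $\Omega$ consists of the values of the two characters on $\Gamma$.
Triangularizing on $\N(Z)_{0,\CC}$ gives a filtration of $\N(Z)_\CC=\bigoplus_j\xi_1^j\,\N(Z)_{0,\CC}$ with factors $V_{q,z}$, $(q,z)\in\Omega$.
Hence, for a product $F$ of the $T_j$,
\begin{equation}\label{sectors}
\rho(\N(F))\le\max\Bigl\{1,\ \max_{(q,z)\in\Omega}\rho(F|V_{q,z})\Bigr\}.
\end{equation}
The entropy sees more of these representations. The following is an analogue of the Burau estimate for the entropy of braids (see \cite{BB}).

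\begin{lem}\label{torus}
If $F$ is a product of the $T_j$ and $|q|=|z|=1$, then $h(F)\ge\log\rho(F|V_{q,z})$.
\end{lem}
\begin{proof}
\'Etale locally at a general point $x$ of $Z$, we have $X=[\CC^n/\Gamma]$ and $Z=\{t_1=t_2=0\}$, where $\Gamma$ acts diagonally on $t_1,t_2$ and fixes the other coordinates.
This identifies the categories of complexes supported at $x$ and at the origin, compatibly with the $T_j$.

Grade $\CC[t_1,\dots,t_n]$ by $\ZZ^2$, using the exponents of $t_1$ and $t_2$.
The triangle defining $T_j$ makes sense for graded complexes supported at the origin.
Their Grothendieck group is $\ZZ[\xi_1^{\pm1},\xi_2^{\pm1}]$, the monomials being the simple objects, and $T_j$ acts on it by \eqref{burau}.
Let $S$ be the residue field. Then $\ell(F^mS)$ is at least the sum of the absolute values of the coefficients of the Laurent polynomial $F^m(1)$, and likewise for the twists of $S$.
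In $V_{q,z}$, each monomial becomes a basis vector times a scalar of modulus one.
Therefore, with $S'$ running over the simple sheaves at $x$,
\[
\|F^m|V_{q,z}\|\le C\max_{S'}\ell(F^mS')\le C\max_{S'}\delta'(G,F^mS')\le C\delta'(G,F^mG).\qedhere
\]
\end{proof}

\begin{prop}\label{failure}
Suppose that $g\ge3$, or that $g=2$ and $(-1,-1)\notin\Omega$.
Then there are auto-equivalences $F$ with $\rho(\N(F))=1$ and $h(F)$ arbitrarily large.
\end{prop}
\begin{proof}
Put $U:=T_1T_0$ if $g=2$, and $U:=(T_1T_2)^3$ if $g\ge3$. Let $F_m:=T_0^mU^m$.
On $V_{q,z}$, the eigenvalues of $T_0$ are $1$ and $-q$, and $T_0$ is diagonalizable if $q\ne-1$. We shall check the following.
\begin{enumerate}
\item For $(q,z)\in\Omega$, the eigenvalues of $U$ are roots of unity, and $U$ is diagonalizable if $q=-1$.
\item $\sup_{|q|=|z|=1}|\tr(F_m|V_{q,z})|\to\infty$ as $m\to\infty$ through multiples of $6$.
\end{enumerate}
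For sufficiently divisible $m$, (1) shows that one of $T_0^m,U^m$ is the identity on each $V_{q,z}$ with $(q,z)\in\Omega$, and that the other is unipotent.
So $\rho(\N(F_m))=1$ by \eqref{sectors}, while $h(F_m)\to\infty$ by (2) and Lemma~\ref{torus}.

{\it Case $g=2$.} In the basis $v_0,v_1$,
\[
T_0=\begin{pmatrix}-q&z+q\\0&1\end{pmatrix},\qquad
T_1=\begin{pmatrix}1&0\\1+q/z&-q\end{pmatrix}.
\]
So $U$ has eigenvalues $z$ and $q^2/z$. If $q=-1$, they are distinct unless $z=\pm1$, and $U=\id$ for $z=1$. This proves (1).
For even $m$, a direct computation gives
\begin{equation}\label{trace}
\tr(F_m|V_{-1,-1})=\tr\left[\begin{pmatrix}1&-2m\\0&1\end{pmatrix}\begin{pmatrix}1-2m&2m\\-2m&1+2m\end{pmatrix}\right]=2+4m^2,
\end{equation}
which proves (2).

{\it Case $g\ge3$.} We have $T_j(v)=v-\epsilon_j(v)v_j$. The linear form $\epsilon_j$ takes the values $-1,\ 1+q,\ -q$ on $v_{j-1},v_j,v_{j+1}$ and vanishes on the other weights.
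The operator $T_1T_2$ preserves $V':=\langle v_1,v_2\rangle$, where its characteristic polynomial is $t^2+qt+q^2$, and it is trivial on $V_{q,z}/V'$.
So $U$ acts by $q^3$ on $V'$ and by $1$ on the quotient. This proves (1).

If $1+q+q^2\ne0$, then $V_{q,z}=V'\oplus(\ker\epsilon_1\cap\ker\epsilon_2)$. Let $\Pi$ be the projection onto $V'$. For $q\ne-1$,
\[
U^m=\id+(q^{3m}-1)\Pi,\qquad T_0^m(v)=v+\frac{(-q)^m-1}{1+q}\,\epsilon_0(v)v_0.
\]
Take $z=-1$. Solving $\epsilon_j(\Pi v_0)=\epsilon_j(v_0)$ for $j=1,2$, we find
\[
\epsilon_0(\Pi v_0)=\frac{\nu(q)}{1+q+q^2},\qquad
\nu(q)=\begin{cases}q(1+q)&(g\ge4),\\2q(1+q)-1-q^3&(g=3).\end{cases}
\]
Hence
\[
\tr F_m=\tr T_0^m+\tr U^m-g+\frac{((-q)^m-1)(q^{3m}-1)\,\nu(q)}{(1+q)(1+q+q^2)}.
\]
Let $\zeta$ be a primitive cube root of unity, so that $\nu(\zeta)\in\{-1,-4\}$. Take $q=\zeta\exp(\pi\sqrt{-1}/m)$.
Then $(-q)^m=q^{3m}=-1$ and $1+q+q^2\to0$, while the first three terms are bounded. This proves (2).
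\end{proof}

\subsection{Proof of Theorem~\ref{main2}}
If (A) fails, we are in the situation (R) after renumbering.
If $g=2$, we may assume that $p_1/2$ is odd. Then $z^{p_1/2}=1$ for $(q,z)\in\Omega$, so $(-1,-1)\notin\Omega$.
Thus Proposition~\ref{failure} applies in all cases. The second assertion follows from the first and Theorem~\ref{main1}.
\qed

\section{Orbifold surfaces}
We show that the case excluded from Proposition~\ref{failure} is a true exception.

\begin{thm}\label{main3}
Let $X$ be an orbifold surface with abelian stabilizers, such that $\omega$ or $\omega^{-1}$ is ample. The following are equivalent.
\begin{enumerate}
\item $X$ has the Gromov--Yomdin property.
\item For each stabilizer $\Gamma\subset{\rm GL}(T_xX)$, either $\Gamma\cap{\rm SL}_2=\{1\}$, or $\Gamma\cap{\rm SL}_2=\{\pm1\}$ and $\Gamma$ contains $\iota:=\sqrt{-1}\cdot\id$.
\end{enumerate}
\end{thm}

For a complex $E$ on $[\CC^2/\Gamma]$ supported at the origin and $\gamma\in\Gamma$, put $\tr(\gamma|E):=\sum_p(-1)^p\tr(\gamma|\H^p(E))$.

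\begin{lem}\label{wahl}
Let $E\in\D^b([\CC^2/\langle\iota\rangle])$ be supported at the origin, and suppose that its pull-back to $[\CC^2/\{\pm1\}]$ is spherical.
Then $\ell(E)\le\sqrt2\,|\tr(\iota|E)|$.
\end{lem}
\begin{proof}
Let $M$ be the minimal resolution of $\CC^2/\{\pm1\}$ and $D\cong\PP^1$ the exceptional curve.
Then $\iota$ induces an involution of $M$, which fixes $D$ pointwise and acts by $-1$ on the symplectic form.
The McKay equivalence \cite{KV}, in its equivariant form \cite{IUd}, identifies $E$ with an equivariant complex $E'$ on $M$ whose underlying object is spherical.
We normalize it so that the two simple sheaves on $[\CC^2/\{\pm1\}]$ at the origin correspond to $\O_D$ and $\O_D(-1)[1]$.

By Ishii--Uehara \cite[Corollary~4.10]{IUh}, the sum of the cohomology sheaves $\H^p:=\H^p(E')$ of such a spherical object is a rigid $\O_D$-module, pure of dimension one.
So $\bigoplus_p\H^p=\bigoplus_j\O_D(b_j)$, where any two of the $b_j$ differ by at most one.

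The involution acts on $\H^p$ by an $\O_D$-linear automorphism $\iota_p$.
The classes $k_p\in\Ext^2_M(\H^p,\H^{p-1})$ defined by $E'$ are invariant.
This group is dual to $\Hom(\H^{p-1},\H^p\otimes\omega_M)$, and the involution acts by $-1$ on $\omega_M|_D$.
So invariance means that $\iota_{p-1}k_p=-k_p\iota_p$.
Thus the endomorphisms $(-1)^p\iota_p$ commute with the $k_p$. They define an element of the kernel of $d_2$ on $E_2^{0,0}$ in the spectral sequence
\[
E_2^{a,b}=\bigoplus_p\Ext_M^a(\H^p,\H^{p+b})\ \Longrightarrow\ \Ext_M^{a+b}(E',E').
\]
There are no later differentials on a surface. So this element lifts to $\End_M(E')=\CC$, and $\iota_p=\pm(-1)^p$ with a sign independent of $p$.

Give all sheaves on $D$ the trivial linearization. Then $\O_D$ and $\O_D(-1)[1]$ correspond to simple sheaves on which $\iota$ acts by scalars $s_0,s_1$, one of which is $\pm1$ and the other $\pm\sqrt{-1}$.
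Reversing a linearization changes the sign of the trace, and $[\O_D(b)]=(b+1)[\O_D]+b[\O_D(-1)[1]]$. Hence
\[
\pm\tr(\iota|E)=s_0\sum_j(b_j+1)+s_1\sum_jb_j.
\]
There is no cancellation in either sum, since the $b_j$ differ by at most one.
On the other hand, $\O_D(b)$ is an extension of shifts of $\O_D^{|b+1|}$ and $\O_D(-1)^{|b|}$.
So $\ell(E)\le\sum_j|b_j+1|+\sum_j|b_j|\le\sqrt2\,|\tr(\iota|E)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
In the situation (S) with $g=2$, we have $(-1,-1)\in\Omega$ if and only if $\iota\in\Gamma$.
So (1) implies (2) by Proposition~\ref{failure}.

Assume (2). By Lemma~\ref{ample} and \eqref{lower}, it suffices to find $C$ such that
\begin{equation}\label{goal}
\ell(FS)\le C\|\N(F)\|
\end{equation}
for all auto-equivalences $F$ and all simple sheaves $S$. Note that the classes of simple sheaves are bounded in $\N(X)$.

The object $F(S)$ has finite connected support, and the simple sheaves at one point are linked by non-zero $\Ext^1$ groups.
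So $F$ induces a permutation $x\mapsto x'$ of the points, and equivalences between the categories supported at $x$ and at $x'$.
These commute with $\omega$. In particular the character $\omega$ has the same order $o$ at $x$ and at $x'$.

Let $\Sigma$ be the set of points whose stabilizer meets ${\rm SL}_2$ non-trivially. Let $S$ be simple at $x$, and put $\widehat S:=\bigoplus_{j=0}^{o-1}S\otimes\omega^j$.
If $x'\notin\Sigma$, then $F(\widehat S)$ is a shifted sheaf by Lemma~\ref{point}. So $\ell(FS)\le|\chi(G,FS)|$, which gives \eqref{goal}.

If $x\in\Sigma$, then $\Ext^*(\widehat S,\widehat S)$ is concentrated in even degrees, because $-1$ acts on $\widehat S$ by a scalar.
So $\chi(\widehat S,\widehat S)>0$. The class of an $\omega$-invariant object at a point outside $\Sigma$ is a multiple of the class of a general point, and has square zero.
Hence $x'\in\Sigma$. Applying this to $F^{-1}$ too, we are left with the case $x,x'\in\Sigma$.

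Let $\Gamma$ be the stabilizer of $x'$, and regard $E:=F(S)$ as a complex on $[\CC^2/\Gamma]$. Then
\[
\Ext^*_{\{\pm1\}}(E,E)=\bigoplus_{j=0}^{o-1}\Ext^*(E,E\otimes\omega^j)=\Ext^*(S,\widehat S)=\CC\oplus\CC[-2].
\]
So Lemma~\ref{wahl} gives $\ell(E)\le\sqrt2\,|\tr(\iota|E)|$. For a simple sheaf $S'$ at $x'$, the Koszul resolution gives
\[
\chi(S',E)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\det(1-\gamma)\,\overline{\tr(\gamma|S')}\,\tr(\gamma|E).
\]
By orthogonality of characters, $|\det(1-\iota)|\cdot|\tr(\iota|E)|\le\sum_{S'}|\chi(S',E)|\le C\|\N(F)\|$.
Since $\det(1-\iota)\ne0$, this proves \eqref{goal}.
\end{proof}

\begin{rem}
The weighted projective stack $\PP(1,1,4)$ has ample anti-canonical bundle, and its only non-trivial stabilizer is $\langle\iota\rangle$.
So it violates (A) but has the Gromov--Yomdin property.
By Lemma~\ref{torus} and \eqref{trace}, it has auto-equivalences of positive entropy.
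This cannot happen on an orbifold projective line with $\deg\omega\ne0$.
\end{rem}

\end{document}
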